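# Splitting by best approximation: a short proof of the Girardi–Johnson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girardi and Johnson proved that an operator on $L_1$ which is not completely continuous maps some Haar system to the differences of a separated tree whose levels form a finite dimensional decomposition. We give a short proof, in which each set is split by the sign of the error of a best $L_1$-approximation from a finite dimensional space. It uses no extreme points, no Krein–Milman theorem and no Lyapunov convexity theorem. It produces a Haar system on the whole interval, with the optimal bound for the separation constant.

## 1. The theorem

Spaces are real, $\mu$ is Lebesgue measure, $L_1=L_1[0,1]$, and $S(X^*)$ is the unit sphere of $X^*$. An operator is *completely continuous* if it maps weakly null sequences to norm null sequences. A Banach space $X$ has the *complete continuity property* (CCP) if every bounded operator $L_1\to X$ is completely continuous. We abbreviate "finite dimensional decomposition" to FDD.

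A *dyadic splitting* of a set $A^0_1$ of positive measure is a family of measurable sets $A^n_k$ ($n\ge0$, $1\le k\le2^n$) in which each $A^n_k$ is partitioned into the sets $A^{n+1}_{2k-1}$ and $A^{n+1}_{2k}$ of equal measure. Its *Haar system* is
$$
h_1=\frac{1_{A^0_1}}{\mu(A^0_1)},\qquad
h_{2^n+k}=\frac{1_{A^{n+1}_{2k-1}}-1_{A^{n+1}_{2k}}}{\mu(A^n_k)}.
$$

A set $N\subset S(X^*)$ *norms* a subspace $E$ *within* $\tau>1$ if every $x\in E$ satisfies $\|x\|\le\tau y^*(x)$ for some $y^*\in N$. If $E$ is finite dimensional, a finite such set exists by compactness.

For $T:L_1\to X$, put
$$
c(T)=\sup\Big\{\limsup_{t\to\infty}\|Tr_t\| : |r_t|\le1,\ (r_t)\text{ a weakly null sequence in }L_1\Big\}.
$$

**Theorem 1.** *Let $T:L_1\to X$ be bounded and not completely continuous, and let $\tau_n>1$ for $n\ge0$. Then $c(T)>0$. For every $0<\delta<c(T)$ there are a dyadic splitting of $[0,1]$, functionals $x_n^*\in S(X^*)$ and finite sets $N_n\subset S(X^*)$ such that, for all $n\ge0$:*

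1. *$x_n^*(Th_{2^n+k})>\delta$ for $1\le k\le2^n$;*
2. *$N_n$ norms $\operatorname{span}\{Th_j:j\le2^n\}$ within $\tau_n$;*
3. *$y^*(Th_{2^n+k})=0$ for $y^*\in N_n$ and $1\le k\le2^n$.*

*If $\prod\tau_n<\infty$, the spaces $X_n=\operatorname{span}\{Th_j:2^{n-1}<j\le2^n\}$, $n\ge0$, form an FDD of their closed span with constant at most $\prod\tau_n$. (Omit $X_0$ if it is zero.)*

### Previous work

Bourgain [B] showed that a space failing the Radon–Nikodým property has a subspace with an FDD that fails it. Girardi [G] showed that a space failing the CCP contains a bounded separated $\delta$-tree. Theorem 1, for some set $A_1^0$ and some $\delta>0$, is the main theorem of Girardi and Johnson [GJ1, Theorem 1]. They proved it again, with additional conclusions, in [GJ2, Theorem 1]. We refer to the arXiv versions of both papers.

These are the two proofs I know. Both start from a uniformly bounded weakly null sequence $(r_t)$ and split a set in three steps.

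- By duality, they perturb $r_t$ to a function that satisfies finitely many linear constraints exactly and still lies in the unit ball of $L_\infty$.
- By compactness and the Krein–Milman theorem, they pass to an extreme point of the constrained ball.
- They show that this extreme point takes only the values $\pm1$. For this, [GJ1] uses Lyapunov's theorem, and [GJ2] uses the dimension argument from Lindenstrauss's proof of that theorem [L].

### What is new

We replace these three steps by a finite dimensional minimization. If $f$ is a best $L_1$-approximation to $g$ from $F$ and $g-f\neq0$ a.e., then $u=\operatorname{sign}(g-f)$ has all the required properties at once. It takes the values $\pm1$. It annihilates $F$ exactly, because a derivative vanishes at a minimum. It also satisfies $\int ug=\operatorname{dist}(g,F)$. The functions $r_t$ need no correction, since they serve only to bound this distance from below.

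The first-order condition for $L_1$-approximation is classical; see [KR]. Using a generic perturbation to force extreme values is also a known idea: Mazzola and Nguyen [MN] prove Lyapunov's theorem this way, by Baire category. Here the explicit functions $1/(s+\omega)$ and a counting argument suffice. The statement of Lemma 2 below also follows from the Hahn–Banach and Lyapunov theorems; our contribution is its direct proof and its use here.

From [GJ1] we keep the sequence $(r_t)$, the weak limit $\varphi$ below, and the standard use of norming sets. Instead of restricting to a set where $\varphi$ is large, we halve its integral at each split. This gives $A^0_1=[0,1]$ and every $\delta<c(T)$. No $\delta>c(T)$ is possible for a splitting of $[0,1]$.

Section 2 is the entire proof of Theorem 1. Section 3 derives the two corollaries of [GJ1]. Section 4 gives an independent proof of the first corollary that needs no splitting.

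## 2. The proof

**Lemma 2.** *Let $B\subset[0,1]$ have positive measure, let $F\subset L_1(B)$ be a finite dimensional subspace, and let $g\in L_1(B)$ satisfy $\operatorname{dist}(g,F)>b$. Then there is a measurable $u:B\to\{-1,1\}$ such that*
$$
\int_B uf=0\quad(f\in F),\qquad \int_B ug>b.
$$

*Proof.* Norms are those of $L_1(B)$. Choose $\varepsilon>0$ with $\operatorname{dist}(g,F)>b+2\varepsilon$. For real $s>1/\varepsilon$ let $w_s(\omega)=1/(s+\omega)$, so that $\|w_s\|<\varepsilon$. Let $f_s$ be a point of $F$ nearest to $g+w_s$, and put
$$
\rho_s=g+w_s-f_s,\qquad Z_s=\{\omega\in B:\rho_s(\omega)=0\}.
$$

*Some $Z_s$ is null.* On $Z_s$, the function $w_s$ equals $f_s-g$, which lies in the space $F+\mathbb Rg$, of dimension $d$ say. So on the intersection of $d+1$ of the sets $Z_s$, the corresponding $w_s$ satisfy a nontrivial linear relation a.e. A nontrivial combination of the $w_s$ is a nonzero rational function and has finitely many zeros. Hence the intersection is null. For every finite index set $I$ we therefore have $\sum_{s\in I}1_{Z_s}\le d$ a.e., and so $\sum_{s\in I}\mu(Z_s)\le d$. Thus only countably many $Z_s$ have positive measure.

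Fix $s$ with $\mu(Z_s)=0$ and let $u=\operatorname{sign}\rho_s$, with $u=1$ on $Z_s$. For $f\in F$, the function $\theta\mapsto\int_B|\rho_s+\theta f|$ has a minimum at $0$. Its derivative there is $\int_Buf$, by dominated convergence with majorant $|f|$. Hence $\int_Buf=0$. Consequently
$$
\int_Bug=\int_Bu(\rho_s-w_s)\ge\|\rho_s\|-\varepsilon\ge\|g-f_s\|-2\varepsilon>b.\qquad\blacksquare
$$

*Proof of Theorem 1.* The inequality $c(T)>0$ is the standard truncation fact from which [GJ1] and [GJ2] also start. We recall its proof at the end of this section.

Choose a weakly null sequence $(r_t)$ with $|r_t|\le1$ and $\|Tr_t\|\to a>\delta$. Choose $z_t^*\in S(X^*)$ with $z_t^*(Tr_t)=\|Tr_t\|$, and put $g_t=T^*z_t^*\in L_\infty$. The products $r_tg_t$ are uniformly bounded. After passing to a subsequence, they converge weakly in $L_2$ to a bounded function $\varphi$, and $\int\varphi=a$.

Starting from $A_1^0=[0,1]$, we construct the splitting level by level so that
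$$
\mu(A^n_k)=2^{-n},\qquad\int_{A^n_k}\varphi=2^{-n}a.\tag{$*$}
$$
Suppose level $n$ is constructed, so that $h_1,\dots,h_{2^n}$ are defined. Choose any finite set $N_n\subset S(X^*)$ satisfying (2). For $B=A^n_k$, let $F_B\subset L_1(B)$ be spanned by the restrictions to $B$ of
$$
1,\qquad\varphi,\qquad T^*y^*\quad(y^*\in N_n).
$$
Let $f_t\in F_B$ be nearest to $g_t$ in $L_1(B)$. Then $\|f_t\|_1\le2\|T\|$. Since $F_B$ is a finite dimensional space of bounded functions and $(r_t)$ is weakly null, $\int_Br_tf_t\to0$. Therefore
$$
\operatorname{dist}(g_t,F_B)=\int_B|g_t-f_t|\ \ge\ \int_Br_t(g_t-f_t)\ \longrightarrow\ \int_B\varphi>2^{-n}\delta.
$$

Fix $t$ so large that $\operatorname{dist}(g_t,F_B)>2^{-n}\delta$ for all $2^n$ sets $B$, and put $x_n^*=z_t^*$. On each $B=A^n_k$, Lemma 2 gives a $\pm1$-valued $u$ that annihilates $F_B$ and satisfies $\int_Bug_t>2^{-n}\delta$. Set
$$
A^{n+1}_{2k-1}=\{u=1\},\qquad A^{n+1}_{2k}=\{u=-1\}.
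$$
Since $u$ annihilates $1$ and $\varphi$, $(*)$ holds at level $n+1$. Moreover $h_{2^n+k}=2^nu$, extended by zero. So the inequality for $\int_Bug_t$ is (1), and the equalities $\int_Bu\,T^*y^*=0$ are (3). This completes the induction.

Finally, let $x\in X_0+\dots+X_n$ and $z\in X_{n+1}$. By (2) and (3), some $y^*\in N_n$ satisfies
$$
\|x\|\le\tau_ny^*(x)=\tau_ny^*(x+z)\le\tau_n\|x+z\|.\tag{$**$}
$$
Iterating this bounds all partial sum projections by $\prod\tau_n$, which proves the FDD assertion. $\blacksquare$

*Why $c(T)>0$.* Normalize $\|T\|=1$, and take a weakly null sequence $(q_t)$ with $\|Tq_t\|\ge3\eta>0$. Weakly convergent sequences in $L_1$ are uniformly integrable [DU, Theorem III.2.15]. So for some $M>0$ the truncations $p_t=q_t1_{\{|q_t|\le M\}}$ satisfy $\|p_t-q_t\|_1\le\eta$ for all $t$. Along a subsequence, $p_t\to p$ weakly in $L_2$, hence weakly in $L_1$, and $|p|\le M$. As $p$ is also the weak limit of $p_t-q_t$, we have $\|p\|_1\le\eta$. Then $r_t=(p_t-p)/(2M)$ is weakly null, $|r_t|\le1$, and $\|Tr_t\|\ge\eta/(2M)$. $\blacksquare$

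## 3. The corollaries of Girardi and Johnson

These deductions follow [GJ1] and are included for completeness.

**Corollary 3.** *A Banach space failing the CCP has a subspace that fails the CCP and has an FDD with constant arbitrarily close to $1$.*

*Proof.* Apply Theorem 1 with $\prod\tau_n$ close to $1$, and let $Y$ be the closed span of the $Th_j$. Sending the indicator of the $k$th dyadic interval of length $2^{-n}$ to $1_{A^n_k}$ defines an isometric embedding $S:L_1\to L_1$. It takes the usual Haar basis to $(h_j)$, so $TS$ maps $L_1$ into $Y$. The Rademacher functions $R_n$, $n\ge0$, are weakly null, and $SR_n=2^{-n}\sum_kh_{2^n+k}$. By (1), $\|TSR_n\|>\delta$. So $Y$ fails the CCP. $\blacksquare$

Since $(SR_n)$ is weakly null and $|SR_n|=1$, this also shows that (1) forces $\delta\le c(T)$ for every splitting of $[0,1]$. In the language of [GJ1], the vectors $T(2^n1_{A^n_k})$ form a bounded separated $\delta$-tree with differences $Th_j$.

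A space *fails cotype* if, for some $\lambda>1$, it contains a $\lambda$-isomorphic copy of every $\ell_\infty^m$.

**Corollary 4.** *A Banach space $X$ failing the CCP and failing cotype has a subspace with a basis that fails the CCP.*

*Proof.* We first show that there is a constant $K$ with the following property.

> If $W\subset Z\subset X$, with $W$ finite dimensional and $Z$ closed of finite codimension, then there is a finite dimensional $V$ with $W\subset V\subset Z$ that has a basis with constant at most $K$.

We use Pełczyński's construction [P]; see also [JRZ]. Let $(e_i)_{i\le d}$ be a basis of $W$ with coordinate functionals $e_i^*$. Repeat the list $(e_i^*/M,e_i)_{i\le d}$ a total of $M$ times, obtaining $(\psi_j,z_j)_{j\le Md}$. Then $\sum_j\psi_j(\cdot)z_j$ is the identity of $W$, and for large $M$ all its partial sums have norm at most $\lambda$. Give $E=\mathbb R^{Md}$ the norm
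$$
\|\alpha\|=\max_l\Big\|\sum_{j\le l}\alpha_jz_j\Big\|.
$$
The unit vectors are a monotone basis of $E$. The maps $Jw=(\psi_j(w))_j$ and $Q\alpha=\sum_j\alpha_jz_j$ satisfy $QJ=I_W$, $\|J\|\le\lambda$ and $\|Q\|\le1$.

Let $N$ be a finite set norming $W$ within $\lambda$, and let $Z'=Z\cap\bigcap_{y^*\in N}\ker y^*$, of codimension $q$ in $X$. In a $\lambda$-copy of $\ell_\infty^{m(q+1)}$, each of the $m$ consecutive blocks of $q+1$ coordinates supports a nonzero vector of $Z'$. Hence $Z'$ contains a $\lambda$-copy of every $\ell_\infty^m$. A finite norming set $\lambda$-embeds $E$ in some $\ell_\infty^m$. So there is $U:E\to Z'$ with $\|\alpha\|\le\|U\alpha\|\le\lambda^2\|\alpha\|$.

Define $L:E\to Z$ by
$$
L\alpha=Q\alpha+U(\alpha-JQ\alpha).
$$
Then $LJw=w$ for $w\in W$, and $\|L\|\le1+\lambda^2+\lambda^3$. By the choice of $N$, we have $\|Q\alpha\|\le\lambda\|L\alpha\|$. Hence
$$
\|\alpha\|\le\|JQ\alpha\|+\|L\alpha-Q\alpha\|\le(1+\lambda+\lambda^2)\|L\alpha\|.
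$$
So $V=L(E)$ works, with $K=(1+\lambda+\lambda^2)(1+\lambda^2+\lambda^3)$.

Now run the induction of Section 2 with $\prod\tau_n<\infty$ and $V_0=X_0$. At stage $n$, choose $N_n$ to norm $V_0+\dots+V_n$ within $\tau_n$. After splitting, enlarge $X_{n+1}$ to a finite dimensional space $V_{n+1}\subset\bigcap_{y^*\in N_n}\ker y^*$ with basis constant at most $K$.

The argument for $(**)$ shows that $(V_n)$ is an FDD. Its blocks have uniformly bounded basis constants, so their bases, listed in order, form a basis of the closed span. This span contains every $Th_j$, so it fails the CCP as in Corollary 3. $\blacksquare$

## 4. Corollary 3 without a splitting

If only the subspace is wanted, classical Riesz products make both Lemma 2 and the function $\varphi$ unnecessary.

Take a weakly null sequence with $|r_t|\le1$ and $\|Tr_t\|\ge3\gamma>0$. Let $F\subset L_\infty$ be finite dimensional, and let $P$ be the orthogonal projection of $L_2$ onto $F$. Then $\|Pr_t\|_\infty\to0$. So for large $t$ the function $v=(r_t-Pr_t)/2$ satisfies
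$$
|v|\le1,\qquad v\perp F,\qquad\|Tv\|>\gamma.
$$

Choose such functions $v_0,v_1,\dots$ successively, writing $v_I=\prod_{i\in I}v_i$ and $v_\emptyset=1$. At stage $n$, let $I$ range over the subsets of $\{0,\dots,n-1\}$. Take a finite set $N_n$ that norms the span of the $Tv_I$ within $\tau_n$. Then choose $v_n$ orthogonal to all $v_I$ and all $v_I\,T^*y^*$ with $y^*\in N_n$.

Thus $N_n$ annihilates $\operatorname{span}\{Tv_I:\max I=n\}$. As in $(**)$, these spaces, preceded by $\operatorname{span}\{T1\}$, form an FDD of a subspace $Y$, with constant at most $\prod\tau_n$.

Define $S$ on the Walsh functions by $S\big(\prod_{i\in I}R_i\big)=v_I$. It sends the normalized indicator $\prod_{i<n}(1\pm R_i)$ of a dyadic interval to $\prod_{i<n}(1\pm v_i)$, which is nonnegative and has integral $1$. So $S$ extends to a contraction on $L_1$. The operator $TS$ maps $L_1$ into $Y$, and $\|TSR_n\|=\|Tv_n\|>\gamma$. Hence $Y$ fails the CCP. $\blacksquare$
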